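# Improved separability bounds for NMR pseudo-pure states

Claude

*Autonomous unpublished manuscript*

## Introduction

Nuclear magnetic resonance (NMR) processors work at room temperature, where the spins are almost completely mixed. They therefore start from a pseudo-pure state (PPS). After any sequence of unital operations, the state of $n$ spin-1/2 nuclei has the form

$$\rho_\varepsilon=\frac{1-\varepsilon}{2^n}I+\varepsilon\rho, \tag{1}$$

where $\rho$ is a density matrix and the polarization $\varepsilon$ is small. The review by Lu *et al.* [1] surveys experiments with these states and recalls the objection that they are too noisy to be entangled. That review has no single main theorem. Here we take up the quantitative question behind the objection. Let $\varepsilon_n$ be the largest polarization at which Eq. (1) is fully separable for every $\rho$. How fast does $\varepsilon_n$ decay?

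Braunstein *et al.* [2] proved $\varepsilon_n\ge 1/(1+2^{2n-1})$. Gurvits and Barnum [3] raised this to order $6^{-n/2}$, and Hildebrand [4] improved the prefactor to about $1.78$. The last two results place a Hilbert–Schmidt ball inside the separable set. Aubrun and Szarek [5] showed that no such ball has radius larger than $O(\sqrt{n\log n}\;6^{-n/2})$. A better exponent must therefore use more than the purity of the state. We know of no published improvement of the base 6.

In the other direction, the cat state gives $\varepsilon_n\le 1/(1+2^{n-1})$ [6]. Slote, Volberg and Zhang [7] recently constructed observables whose operator norm exceeds their largest product-state expectation by a factor of order $4.5^{n/2}$. This implies $\varepsilon_n=O(4.5^{-n/2})$.

Our main result is an exponential improvement of the separability bound.

**Theorem 1.** *For every $n$ and every $n$-qubit state $\rho$, the state in Eq. (1) is fully separable whenever*

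$$0\le\varepsilon\le\frac{1}{1+5.7^{\,n/2}}. \tag{2}$$

We complement it with an entanglement bound that holds against every kind of separable noise.

**Theorem 2.** *Let $\Gamma_n=\min_{k\ge1}(k+1)^{n/k}(k!)^{1/k}=O(n\log n)$. There is an $n$-qubit pure state $|\psi\rangle$ such that $(1-\varepsilon)\omega+\varepsilon|\psi\rangle\langle\psi|$ is entangled for every fully separable state $\omega$, whenever*

$$4\Gamma_n\,(3+\sqrt5)^{-n/2}<\varepsilon\le1. \tag{3}$$

In Section 1 we fix the notation and introduce a norm that replaces the Hilbert–Schmidt norm. In Section 2 we prove two inequalities for a single spin, combine them to obtain Theorem 1, and then prove Theorem 2. Section 3 discusses the consequences for NMR and the remaining gap.

# 1. Separability basics

## 1.1 Witnesses

A state is *fully separable* if it is a mixture of products of $n$ single-spin states. Otherwise we call it entangled. A Hermitian operator $W$ is *block-positive* if its expectation is nonnegative in every product state. By convex separation, a state is fully separable exactly when every block-positive operator has nonnegative expectation in it.

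We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. We write $\|W\|_{\rm prod}$ for the largest modulus of an expectation of $W$ in a product state. The Pauli matrices are $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, and $\sigma_0=I$. Averages over unit vectors are uniform on the sphere.

## 1.2 A norm built from opposite filters

Fix $r^2=3/7$ with $r>0$. For a list $a=(a_1,\dots,a_n)$ of unit vectors, define

$$K_a=\bigotimes_{i=1}^n(I+r\,a_i\cdot\sigma)^{1/2},\qquad N(X)=\mathbb E_a\|K_aXK_{-a}\|_2 . \tag{4}$$

For $n=0$ we set $N(X)=|X|$. The two sides of $X$ are thus filtered in opposite directions, and the norm is averaged without being squared.

**Lemma 1.** *Every density matrix satisfies $N(\rho)\le1$.*

*Proof.* For a pure state, $N(|\psi\rangle\langle\psi|)=\mathbb E_a\|K_a\psi\|\,\|K_{-a}\psi\|$. Since $\mathbb E_aK_a^2=I$, this is at most 1 by the Cauchy–Schwarz inequality. Mixed states follow by convexity. ∎

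## 1.3 One spin with vector coefficients

As in Ref. [3], we treat the spins one at a time. The remaining spins enter only through a complex Hilbert space $\mathcal H$, with norm $|\cdot|$ and inner product linear in its second argument. Write

$$X=\frac12\sum_{\mu=0}^3\sigma_\mu\otimes x_\mu,\qquad x_\mu\in\mathcal H,\qquad \nu(x)=\mathbb E_a\|K_aXK_{-a}\|_2, \tag{5}$$

where $K_a$ now acts on the single spin. Define a number $c$, a real positive semidefinite $3\times3$ matrix $R$ and a real vector $J$ by

$$c=|x_0|^2,\qquad \langle x_k,x_l\rangle=R_{kl}+\frac i2\sum_m\epsilon_{klm}J_m\quad(k,l=1,2,3). \tag{6}$$

Under rotations of the spin, $R$ transforms as a tensor and $J$ as a vector. When $\operatorname{tr}R=1$, let $\ell\in[0,1/3]$ be the smallest eigenvalue of $R$, and put

$$\Phi(\ell)=\min\{3,\;2.843+0.884\,\ell-0.931\,\ell^2\}. \tag{7}$$

The proof rests on a trade-off governed by $\ell$. When $\ell$ is small, $X$ has a cheap expansion in spin states. When $\ell$ is large, the filters increase its norm.

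# 2. New bounds

## 2.1 Expanding one spin

The standard expansion of an operator in spin states has coefficients $x_0+3\sum_k u_kx_k$, where $u$ is a unit vector [2]. We need a version adapted to the marginal of a witness. To build it, we average over chords of the Bloch ball, as in Malmheden's construction of harmonic measure [8].

**Lemma 2.** *Let $\tau$ be a positive definite $2\times2$ matrix of trace 2. There is a random pair $(\phi,f)$ whose distribution depends only on $\tau$, where $\phi\ge0$ is a $2\times2$ matrix with $\operatorname{tr}(\tau\phi)=1$ and $f(x)$ is a real linear combination of $x_0,\dots,x_3$, such that*

$$X=\mathbb E[\phi\otimes f(x)]. \tag{8}$$

*If $\operatorname{tr}R=1$, then*

$$\big(\mathbb E|f(x)|\big)^2\le\tfrac{57}{35}\,c+\Phi(\ell). \tag{9}$$

*If $R=0$, then $f(x)=x_0$.*

*The expansion*

Rotate the spin so that $\tau=I+e\sigma_3$ with $0\le e<1$. Set

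$$\kappa=\sqrt{1-e^2},\qquad D=\operatorname{diag}(1,1,\kappa),\qquad p=(0,0,e),\qquad y=x_0+ex_3,$$

and write $\Pi(v)=(I+v\cdot\sigma)/2$. With $\vec x=(x_1,x_2,x_3)$, direct multiplication gives

$$\tau^{1/2}X\tau^{1/2}=\Pi(p)\otimes y+\frac\kappa2\sum_{k=1}^3\sigma_k\otimes(D\vec x)_k . \tag{10}$$

Choose a uniformly random unit vector $u$. The line $p+tu$ meets the unit sphere at two values of $t$, whose product is $-\kappa^2$. Choose between them with probabilities that make $\mathbb E_t\,t=0$. Then $\mathbb E_t\,t^2=\kappa^2$. Define

$$\phi=\tau^{-1/2}\,\Pi(p+tu)\,\tau^{-1/2},\qquad f(x)=y+\frac{3t}{\kappa}\,u\cdot D\vec x . \tag{11}$$

We have $\phi\ge0$ and $\operatorname{tr}(\tau\phi)=1$. The two moments of $t$ and the identity $\mathbb E\,uu^T=I/3$ show that $\mathbb E[\Pi(p+tu)\otimes f(x)]$ equals the right side of Eq. (10). This proves Eq. (8). The claim for $R=0$ is immediate.

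*The cost of the expansion*

Let $\operatorname{tr}R=1$. Applying the Cauchy–Schwarz inequality to $t$ alone gives

$$\mathbb E|f|\le\mathbb E_u\sqrt{u^TMu},\qquad M=|y|^2I+9DRD. \tag{12}$$

Put $s=e^2R_{33}$, so that $|y|\le\sqrt c+\sqrt s$. The mean eigenvalue of $M$ is $\mu=|y|^2+3(1-s)>0$. Write its smallest eigenvalue as $\mu(1-h)$, with $0\le h\le1$.

The matrix $DRD$ has the same spectrum as $R^{1/2}D^2R^{1/2}\le R$, so its smallest eigenvalue is at most $\ell$. Hence

$$\mu h\ge3(1-s-3\ell). \tag{13}$$

Let $z$ be the component of $u$ along the lowest eigenvector of $M$. Averaging $u^TMu$ over rotations about this axis gives $\mu(1-hP_2(z))$, where $P_2(z)=(3z^2-1)/2$. By concavity of the square root, this averaging can only increase the bound (12).

The first three moments of $P_2(z)$ are $0$, $1/5$ and $2/35$. Also $\sqrt{1-v}\le1-v/2-v^2/8-v^3/16$ for all $v\le1$. It follows that

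$$(\mathbb E|f|)^2\le\mu\Big(1-\frac{h^2}{40}-\frac{h^3}{280}\Big)^2\le\mu\Big(1-\frac{h^2}{20}-\frac{h^3}{160}\Big). \tag{14}$$

The last step uses $(h^2/40+h^3/280)^2\le h^3/1225$ and $1/140-1/1225>1/160$.

The last bracket in Eq. (14) is concave in $h$. It lies below its tangent $\alpha-\beta h$ at any point $h_0\in[0,0.76]$, where

$$\alpha=1+\frac{h_0^2}{20}+\frac{h_0^3}{80}\le1.035,\qquad \beta=\frac{h_0}{10}+\frac{3h_0^2}{160}\le0.087 .$$

We use Eq. (13) and then maximize over $\sqrt s$:

$$\begin{aligned}(\mathbb E|f|)^2&\le\alpha(\sqrt c+\sqrt s)^2-3(\alpha-\beta)s+3\alpha-3\beta(1-3\ell)\\&\le\Big(\alpha+\frac{\alpha^2}{2\alpha-3\beta}\Big)c+\big[3\alpha-3\beta(1-3\ell)\big].\end{aligned} \tag{15}$$

In this range the coefficient of $c$ increases with both $\alpha$ and $\beta$. It is therefore at most $1.035+1.035^2/1.809<1.628<57/35$.

It remains to choose $h_0$ so that the square bracket is at most $\Phi(\ell)$. The choice $h_0=0$ gives 3. For the other entry in Eq. (7) there are two ranges.

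(a) If $\ell\le0.08$, take $h_0=0.76$. The bracket is at most $2.843+0.782\,\ell$, and $0.782\le0.884-0.931\,\ell$.

(b) If $0.08\le\ell\le1/3$, take $h_0=1-3\ell$. The bracket is

$$2.83125+1.06875\,\ell-1.85625\,\ell^2+0.50625\,\ell^3\le2.83125+1.06875\,\ell-1.6875\,\ell^2 .$$

The quadratic in Eq. (7) exceeds the right side by $0.01175-0.18475\,\ell+0.7565\,\ell^2$. This is positive, because its discriminant is negative.

This proves Lemma 2. ∎

## 2.2 The gain from the filters

**Lemma 3.** *If $\operatorname{tr}R=1$, then*

$$5.7\,\nu(x)^2\ge\tfrac{57}{35}\,c+\Phi(\ell). \tag{16}$$

*If $R=0$, then $5.7\,\nu(x)^2=\tfrac{57}{35}\,c$.*

*Pairing opposite directions*

If $R=0$, then $2\nu^2=(1-r^2)c=4c/7$, which is the second claim. Now let $\operatorname{tr}R=1$. For a unit vector $a$, put

$$\lambda=a^TRa,\qquad d=a\cdot J,\qquad w=r^2d^2 .$$

In coordinates with $a$ as the third axis, the vectors $x_\pm=(x_1\mp ix_2)/\sqrt2$ satisfy $|x_\pm|^2=(1-\lambda\pm d)/2$. In particular $\lambda\le1-|d|$. Summing over the four matrix entries gives $2\|K_aXK_{-a}\|_2^2=\frac47c+Y(a)$, where

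$$\begin{aligned}Y(a)&=(1-r^2)\lambda+(1+r)^2|x_+|^2+(1-r)^2|x_-|^2\\&=1+r^2-2r^2\lambda+2rd .\end{aligned} \tag{17}$$

Define $m=\big(\sqrt{Y(a)}+\sqrt{Y(-a)}\big)/2$ and $\delta=m-1$. By Minkowski's inequality,

$$2\nu^2\ge\tfrac47c+(\mathbb E\,m)^2\ge\tfrac47c+1+2\,\mathbb E\,\delta. \tag{18}$$

The first line of Eq. (17) expresses $\sqrt{Y(\pm a)}$ as the lengths of the vectors $\big(\sqrt{(1-r^2)\lambda},\,(1\pm r)|x_+|,\,(1\mp r)|x_-|\big)$. The triangle inequality then gives $m^2\ge1-r^2\lambda\ge(4+3|d|)/7$. Consequently

$$m\ge\frac{3+|d|}{4},\qquad\frac{w}{m^2}\le\frac{3d^2}{4+3|d|}\le\frac{3|d|}{7}. \tag{19}$$

The second line of Eq. (17) gives $m^2+w/m^2=1+r^2-2r^2\lambda$. We rewrite this identity as

$$\xi:=r^2(1-2\lambda-d^2)=\gamma\,\delta,\qquad\gamma:=(1+m)\Big(1-\frac{w}{m^2}\Big). \tag{20}$$

By Eq. (19), $\gamma\ge(7+|d|)(7-3|d|)/28\ge8/7$.

*A polynomial lower bound*

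We claim that

$$2\delta\ge(1+w)\xi-\xi^2-\Delta(|d|), \tag{21}$$

where

$$\Delta(v)=\frac{27}{196}v^4(1-v)^2+\frac9{32}(1-v)^4\,\mathbf 1_{v>2/3}.$$

First suppose $\delta\ge0$. Eq. (20) gives $m^2-1=\xi+w(m^2-1)/m^2\ge\xi\ge0$. Hence $m^2-1\ge\xi'$, where $\xi'=\xi+w\xi/(1+\xi)$. This number satisfies $(1+w)\xi-w\xi^2\le\xi'\le(1+w)\xi$, so

$$2\delta\ge2\sqrt{1+\xi'}-2\ge\xi'-\frac{\xi'^2}{4}\ge(1+w)\xi-\Big(w+\frac{(1+w)^2}{4}\Big)\xi^2 .$$

Since $w\le3/7$, the coefficient of $\xi^2$ is at most $46/49$ in modulus, and Eq. (21) follows.

Now suppose $\delta<0$. From $\lambda\le1-|d|$ we get $|\xi|\le\frac37(1-|d|)^2$, and so $|\delta|\le\frac38(1-|d|)^2$. Expanding Eq. (20) gives

$$\xi=2\delta(1-w)+\theta\delta^2,\qquad\theta=1+(2m+1)\frac{w}{m^2}.$$

Therefore

$$(1+w)\xi-\xi^2-2\delta=2|\delta|w^2+\delta^2\big[(1+w)\theta-\gamma^2\big]. \tag{22}$$

The first term is at most $\frac{27}{196}d^4(1-|d|)^2$. The square bracket is at most $\frac{10}7\cdot\frac{16}7-\frac{64}{49}<2$.

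If $|d|\le2/3$, then $w\le4/21$ and $w/m^2\le2/9$. In that case the bracket is at most

$$\frac{25}{189}(11+4m)-\frac{49}{81}(1+m)^2 .$$

This expression decreases with $m$, and at $m=3/4$ it equals $50/27-2401/1296=-1/1296$. Thus the second term of Eq. (22) can be positive only when $|d|>2/3$, where it is at most $\frac9{32}(1-|d|)^4$. This proves Eq. (21).

Let $j=|J|$. The variable $|d|$ is uniform on $[0,j]$. Since $\Delta$ increases on $[0,2/3]$, its average for $j<2/3$ is at most its average for $j=2/3$. For every $j$ we therefore have

$$\mathbb E\,\Delta\le\frac32\int_0^1\Delta(v)\,dv=\frac32\Big(\frac{27}{196}\cdot\frac1{105}+\frac9{32}\cdot\frac1{1215}\Big)<0.0024. \tag{23}$$

*Averaging over the sphere*

Choose fixed coordinates with $J=(0,0,j)$, and put $t=R_{33}$ and $b=1-j^2$. Then $\ell\le t\le1-j$. We have $\xi=r^2a^TBa$, where

$$B=I-2R-JJ^T,\qquad\operatorname{tr}B=b,\qquad B_{33}=b-2t.$$

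For symmetric matrices, $\mathbb E(a^TAa)(a^TBa)=(\operatorname{tr}A\operatorname{tr}B+2\operatorname{tr}AB)/15$. Since $r^4/15=3/245$, this gives

$$\mathbb E\,\xi=\frac b7,\qquad\mathbb E\,w\xi=\frac{3j^2(3b-4t)}{245},\qquad\mathbb E\,\xi^2=\frac{3(b^2+2\operatorname{tr}B^2)}{245}. \tag{24}$$

Apply the Cauchy–Schwarz inequality to the pairs $(x_1,x_2)$ and $(x_3,\,x_1+ix_2)$. The results are

$$R_{11}R_{22}-R_{12}^2\ge j^2/4,\qquad R_{13}^2+R_{23}^2\le t(1-t-j).$$

These bound the upper $2\times2$ block of $B$ and the entries $B_{13},B_{23}$, respectively:

$$\begin{aligned}\operatorname{tr}B^2&\le(2b-4t+4t^2)+8t(1-t-j)+(b-2t)^2\\&=2b+b^2-4tj(2-j).\end{aligned}$$

Substituting into Eq. (24) and using $t\ge\ell$, we obtain

$$245\,\mathbb E\big[(1+w)\xi-\xi^2\big]\ge14+4j^2-18j^4+12\,\ell j(4-3j)=14+j\,q(j), \tag{25}$$

where $q(j)=48\ell+(4-36\ell)j-18j^3$.

If $q(j)\ge0$, the right side is at least 14. Suppose instead that $q(j)<0$. The function $q$ is concave on $[0,1]$, with $q(0)\ge0$, and $j\le1-\ell$. Hence $q(1-\ell)\le q(j)<0$, and the right side of Eq. (25) is at least

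$$14+(1-\ell)\,q(1-\ell)=76\ell-80\ell^2+36\ell^3-18\ell^4\ge76\ell-80\ell^2 .$$

Together with Eqs. (18), (21) and (23), this yields

$$2\nu^2\ge\frac47c+0.9976+\frac{\min\{14,\;76\ell-80\ell^2\}}{245}. \tag{26}$$

Multiplying by $2.85$ gives Eq. (16). ∎

## 2.3 Separability of pseudo-pure states

Both $\mathbb E|f(x)|$ and $\nu(x)$ are homogeneous in $x$. Lemmas 2 and 3 therefore imply

$$\mathbb E|f(x)|\le\sqrt{5.7}\;\nu(x) \tag{27}$$

for every $\tau$, every Hilbert space $\mathcal H$ and every $x$. We now apply this inequality to each spin in turn.

**Lemma 4.** *For every block-positive $W$ and every operator $X$ on $n$ qubits,*

$$|\operatorname{tr}(WX)|\le5.7^{\,n/2}\,N(X)\,\frac{\operatorname{tr}W}{2^n}. \tag{28}$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. By adding a small multiple of $I$ to $W$ and passing to the limit, we may assume that

$$\tau=\frac{2\operatorname{tr}_{2,\dots,n}W}{\operatorname{tr}W}$$

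is positive definite. Take the pair $(\phi,f)$ that Lemma 2 associates with $\tau$.

Write $X=\frac12\sum_\mu\sigma_\mu\otimes X_\mu$ and $X_f=f(X_0,\dots,X_3)$, so that $X=\mathbb E[\phi\otimes X_f]$. The operator $W_\phi=\operatorname{tr}_1[(\phi\otimes I)W]$ is block-positive on $n-1$ spins. Its trace is $(\operatorname{tr}W)/2$, because $\operatorname{tr}(\tau\phi)=1$. The induction hypothesis gives

$$|\operatorname{tr}(WX)|\le\mathbb E|\operatorname{tr}(W_\phi X_f)|\le5.7^{\,(n-1)/2}\,\frac{\operatorname{tr}W}{2^n}\;\mathbb E\,N(X_f). \tag{29}$$

Let $\mathcal H$ be the Hilbert–Schmidt space of the last $n-1$ spins. For $a'=(a_2,\dots,a_n)$, put $x_\mu(a')=K_{a'}X_\mu K_{-a'}$. The distribution of $f$ does not depend on $a'$, so we can exchange the averages and use Eq. (27):

$$\mathbb E\,N(X_f)=\mathbb E_{a'}\mathbb E\,|f(x(a'))|\le\sqrt{5.7}\;\mathbb E_{a'}\,\nu(x(a'))=\sqrt{5.7}\,N(X).$$

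This completes the induction. ∎

*Proof of Theorem 1.* By Lemmas 1 and 4, every block-positive $W$ satisfies

$$\operatorname{tr}(W\rho_\varepsilon)\ge\frac{\operatorname{tr}W}{2^n}\big(1-\varepsilon-5.7^{\,n/2}\varepsilon\big).$$

Under the condition (2), the right side is nonnegative. Hence $\rho_\varepsilon$ is fully separable. ∎

The same two lemmas bound the spectrum of every block-positive $W$ and every Hermitian $H$:

$$\|W\|\le1.425^{\,n/2}\operatorname{tr}W,\qquad\|H\|\le5.7^{\,n/2}\,\|H\|_{\rm prod}. \tag{30}$$

The second inequality follows by applying the first to $\|H\|_{\rm prod}I\pm H$.

## 2.4 Entanglement under arbitrary separable noise

The proof of Theorem 2 uses a random witness. Random operators and reweighted Pauli components appear in the work of Aubrun and Szarek [5], and related tensor-power estimates appear in Ref. [9]. Briët and Vidick [10] used a random rank-one operator to construct large Bell violations. Our witness is built from two random vectors with opposite polarizations.

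*The witness*

Define positive numbers $P$, $Q$, $L$ and $\Lambda$ by

$$P^2=\frac{5-\sqrt5}{20},\quad Q^2=\frac{5+\sqrt5}{20},\quad L=P+2Q,\quad\Lambda^2=2(P^2+L^2)=3+\sqrt5 .$$

Since $P^2<1/4$, there are $p,q>0$ with $p+q=1$ and $pq=P^2$. They also satisfy $p^2+q^2=2Q^2$. Put $\pi_1=\operatorname{diag}(p,q)$ and $\pi_2=\operatorname{diag}(q,p)$.

Let $\zeta_1$ and $\zeta_2$ be vectors of $2^n$ phases, all independent and uniform on the unit circle. Then $\psi_i=(\pi_i^{1/2})^{\otimes n}\zeta_i$ are unit vectors.

Let $S$ be the linear map that fixes $I$, multiplies $\sigma_3$ by $L/P$, and multiplies $\sigma_1$ and $\sigma_2$ by $L/Q$. Define

$$G=S^{\otimes n}\big(|\psi_1\rangle\langle\psi_2|\big).$$

The map $S$ is positive definite for the Hilbert–Schmidt inner product, so $\langle\psi_1|G|\psi_2\rangle>0$. Averaging over the phases keeps only the diagonal of $S^{\otimes n}$ in the basis of matrix units. This gives

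$$\mathbb E\langle\psi_1|G|\psi_2\rangle=\Big[pq\Big(1+\frac LP\Big)+(p^2+q^2)\frac LQ\Big]^n=\Big(\frac{\Lambda^2}2\Big)^n. \tag{31}$$

*Its values on product states*

For unit Bloch vectors $u=(u_1,\dots,u_n)$, the expectation of $G$ is

$$g(u)=\zeta_2^\dagger\Big(\bigotimes_iA(u_i)\Big)\zeta_1,\qquad A(v)=\pi_2^{1/2}\,S(\Pi(v))\,\pi_1^{1/2}.$$

For every unit vector $v$,

$$\|A(v)\|_2^2=\tfrac12\big(P^2+L^2v_3^2+L^2(v_1^2+v_2^2)\big)=\Lambda^2/4 .$$

For independent uniform phases $z_i$, the multinomial expansion gives $\mathbb E|\sum_ib_iz_i|^{2k}\le k!\,(\sum_i|b_i|^2)^k$. Apply this first to $\zeta_2$. Then use Minkowski's inequality in $L^k$ and apply it again to $\zeta_1$. The result is

$$\mathbb E_\zeta|g(u)|^{2k}\le(k!)^2(\Lambda/2)^{2kn}.$$

The function $g^k$ has degree at most $k$ in each Bloch vector. Such functions form a space of dimension $(k+1)^{2n}$, which is invariant under independent rotations of the spheres. The squared moduli of an orthonormal basis of this space therefore sum to $(k+1)^{2n}$ at every point. The Cauchy–Schwarz inequality then gives $\max_u|g|^{2k}\le(k+1)^{2n}\,\mathbb E_u|g|^{2k}$. Averaging over the phases and optimizing $k$, we find

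$$\mathbb E\|G\|_{\rm prod}\le\Gamma_n(\Lambda/2)^n. \tag{32}$$

Taking $k$ of order $n\log n$ shows that $\Gamma_n=O(n\log n)$.

*Proof of Theorem 2.* By Eqs. (31) and (32), some choice of phases satisfies $\|G\|\ge(\Lambda^n/\Gamma_n)\|G\|_{\rm prod}$. Write $G=H_1+iH_2$ with $H_1$ and $H_2$ Hermitian. One of them has norm at least $\|G\|/2$, and both have product norm at most $\|G\|_{\rm prod}$.

After rescaling, and changing the sign if needed, we obtain a Hermitian $H$ with $\|H\|_{\rm prod}=1$ and an eigenvector $|\psi\rangle$ of eigenvalue at least $\Lambda^n/(2\Gamma_n)$. For every fully separable $\omega$, condition (3) gives

$$\operatorname{tr}H\big[(1-\varepsilon)\omega+\varepsilon|\psi\rangle\langle\psi|\big]\ge\frac{\varepsilon\Lambda^n}{2\Gamma_n}-1>1 .$$

No fully separable state has an expectation of $H$ above 1. ∎

# 3. Conclusion and Perspective

The polarization below which every $n$-qubit PPS is separable satisfies

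$$\frac1{1+5.7^{\,n/2}}\le\varepsilon_n\le\frac{O(n\log n)}{(3+\sqrt5)^{n/2}}. \tag{33}$$

The bases $5.7$ and $3+\sqrt5\approx5.236$ replace the values $6$ and $4.5$ that follow from Refs. [3,4,7]. The same two bases bracket the largest ratio $\|H\|/\|H\|_{\rm prod}$ on $n$ qubits. In view of Ref. [5], pseudo-pure states remain separable exponentially far outside the largest separable Hilbert–Schmidt ball.

Theorem 1 is stronger than Hildebrand's bound for all $n\ge23$, and the ratio grows as $(20/19)^{n/2}$. For illustration, take the room-temperature polarization $\varepsilon=n\eta/2^n$ with the value $\eta=3.746\times10^{-5}$ used in Ref. [3]. Theorem 1 then excludes entanglement up to 37 spins, whereas the ball criteria stop at 35. Taking $k=700$ gives $\Gamma_{101}<670$, so Theorem 2 provides an entangled PPS on 101 spins. The cat state needs about 53,000.

We have not determined the exact exponent of $\varepsilon_n$, and we do not claim that either base is optimal. Theorem 2 in particular makes no use of the fact that the noise in Eq. (1) is white. Its state is also random, and we give no short pulse sequence that prepares it. On the separable side, Lemma 2 adapts the expansion to the witness but not to the state. Adapting it to both is a natural way to try to narrow the remaining gap.
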